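\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Be}{\mathrm{B}}
\DeclareMathOperator{\supp}{supp}

\title[Concentration on infinitely many spheres]{Weak repulsion leads to concentration on infinitely many spheres in Riesz equilibrium problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the shape of the support of the Riesz $s$-equilibrium measure in $\R^d$ in the external field $|x|^\alpha$. For $s\geq d-4$ it is a ball, a shell or a sphere. For $s<d-4$ it is either one sphere, or an infinite sequence of spheres together with the closed ball on whose boundary they accumulate. We prove that this ball has a positive radius for some parameters and reduces to a point for others. In the latter case the support has dimension $d-1$ without being a sphere. This answers a question of Chafa\"i, Matzke, Saff, Vu and Womersley, in the direction opposite to the one they suggested.
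\end{abstract}

\maketitle

\section{Introduction}

Riesz energies with an external field,
\begin{equation}\label{energy}
\mathcal E[\mu]=\iint_{\R^d\times\R^d}K_s(x-y)\,\rd\mu(x)\,\rd\mu(y)+2\int_{\R^d}V(x)\,\rd\mu(x),
\end{equation}
describe large systems of repelling particles held in a trap. They arise in approximation theory, random matrices, statistical mechanics and image processing \cite{ST,BHS,Lewin,HGBS}. Here $\mu$ is a probability measure, $d\geq2$, and $K_s(x)=|x|^{-s}/s$ with $-2<s<d$, where $K_0(x)=-\log|x|$. The smaller $s$ is, the weaker is the repulsion at short distances. We take $V(x)=|x|^\alpha/\alpha$ with $\alpha>\max(0,-s)$. A positive factor in front of $V$ would only dilate the minimizer.

Under these assumptions $\mathcal E$ has a unique minimizer $\mu_*$, the equilibrium measure. It is radial and compactly supported, and for some constant $C_*$ it satisfies the Frostman conditions
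\begin{equation}\label{Frostman}
K_s*\mu_*+V\geq C_*\ \text{ quasi-everywhere},\qquad K_s*\mu_*+V\leq C_*\ \text{ on }\supp\mu_*,
\end{equation}
see \cite[Sect.~1.1]{CMSVW}. One speaks of \emph{dimension reduction} when $\supp\mu_*$ has dimension less than $d$. The same effect is well known for attractive-repulsive interactions \cite{BCLR,CS,FM}.

For $s\geq d-2$ the maximum principle applies and the support is a ball (see Remark~\ref{rmk:Coulomb}). For $s<d-2$ the following is known.
\begin{itemize}
\item If $\alpha=2$, the support is a ball for $s>d-4$ and a sphere for $s\leq d-4$ \cite{CSW22,CSW23,CS,HGBS}.
\item If $s=d-4$ and $\alpha<2$, the support is a ball, and its boundary carries part of the mass \cite{CSW23}.
\item The support is a sphere if and only if $\alpha\geq\alpha_*$, where the threshold $\alpha_*=\alpha_*(s,d)$ is recalled in \eqref{threshold} below \cite[Thms.~1.1 and 1.2]{CMSVW}.
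\end{itemize}
Further explicit radial equilibria can be found in \cite{BFMS}.

The problem of when dimension reduction occurs was raised in \cite{CSW22,CSW23}. After characterizing the spheres, Chafa\"i, Matzke, Saff, Vu and Womersley asked whether it occurs for any other pair $(s,\alpha)$. They observed that the available examples point to a negative answer \cite[Sect.~1.3]{CMSVW}.

We prove here that \textbf{dimension reduction does occur below the threshold $\alpha_*$}, and we describe the support for all $\alpha<\alpha_*$. We start with $s=d-6$, where the potential of a sphere is a quartic polynomial inside that sphere. Theorem~\ref{quartic} shows that the support is then a sequence of spheres shrinking to the origin, for some $\alpha<\alpha_*$ if $d\geq17$ and for all of them if $d\geq52$. Theorem~\ref{shape} treats every $s$. For $s\geq d-4$ the support is a ball or a shell, so the expectation in \cite{CMSVW} is correct in this range. For $s<d-4$ there are always infinitely many spheres, and they surround a ball which may be degenerate. By Theorem~\ref{core}, both the degenerate and the non-degenerate case occur. We do not locate the exact boundary between them.

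All our proofs use the radial form of \eqref{Frostman}. From now on $s<d-2$ and
$$a:=\frac s2>-1,\qquad b:=\frac\alpha2>\max(0,-a),\qquad \sigma:=\frac{d-s}2>1.$$
With $\Be$ the beta function, let
\begin{equation}\label{phi}
\phi(t):=\frac1{\Be(a+1,2\sigma-2)}\int_0^1(1-tv)_+^{\sigma-2}\,v^a(1-v)^{\sigma-1}\,\rd v,
\end{equation}
so that $\phi(1)=1$, and set
$$P:=\phi(0),\qquad I:=\int_0^1\phi(t)\,\rd t.$$
In this notation the threshold of \cite{CMSVW} is
\begin{equation}\label{threshold}
\alpha_*=\begin{cases}2/I&\text{if }s\leq d-4,\\[1mm] 2+\frac{(s+2)(s+4-d)}{2(d-s-3)}&\text{if }d-4<s<d-3,\\[1mm] +\infty&\text{if }s\geq d-3.\end{cases}
\end{equation}
We use the variable $t=|x|^2$ and let $W(t)=2(K_s*\mu_*+V-C_*)(x)$. As shown in the appendix, $\mu_*$ has no atom at the origin, $W\in C^1(0,\infty)$, and
\begin{equation}\label{EL}
\begin{cases}
W\geq0\ \text{ on }(0,\infty),\qquad W=0\ \text{ on }S,\\[1mm]
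W'(t)=t^{b-1}-F(t),\qquad F(t):=\displaystyle\int u^{-a-1}\phi(t/u)\,\rd\nu(u).
\end{cases}
\end{equation}
Here $\nu$ is a multiple of the image of $\mu_*$ under $x\mapsto|x|^2$, and $S$ is its support in $(0,\infty)$. In particular $W'=0$, that is $F(t)=t^{b-1}$, on $S$. Our lemmas hold for any solution of \eqref{EL} in which $\nu$ is a non-zero finite measure with bounded support.

A \emph{gap} is a connected component of $(0,\infty)\setminus S$. We call it \emph{interior} if both endpoints belong to $S$. On every gap,
\begin{equation}\label{series}
W'(t)=t^{b-1}-\sum_{k\geq0}(2-\sigma)_k\,B_k\,t^k-\sum_{k\geq0}(1-\sigma)_k\,C_k\,t^{-a-1-k},
\end{equation}
where $(x)_k=x(x+1)\cdots(x+k-1)$. The coefficients $B_k\geq0$ and $C_k\geq0$ are positive multiples of moments of the parts of $\nu$ lying to the right and to the left of the gap, respectively.

Our quartic case parallels the work of Carrillo, Delgadino, Frank and Lewin \cite{CDFL}, who proved partial mass concentration for fast diffusion with quartic attraction. In their model the potential of a radial measure is a polynomial in $|x|^2$ whose coefficients are unknown moments of known sign. The constant term must be non-negative, and a singular part appears when this constraint rules out the regular candidate. Here the sums in \eqref{series} are likewise finite when $\sigma$ is an integer, and the constraint $W(0^+)\geq0$ rules out the sphere when $\alpha<\alpha_*$. The repulsion forbids a Dirac mass at the origin, so the same obstruction returns at each new innermost sphere. To reach non-integer $\sigma$, we show that the differential operator which annihilates the finite sums still gives a definite sign when the sums are infinite (Lemma~\ref{sign}).

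Several other ingredients have earlier sources. Carrillo and Shu \cite{CS} used the sign of a fourth order operator to exclude gaps, and signs of derivatives of hypergeometric functions are central in \cite{FM,CMSVW}. We count zeros as in P\'olya \cite{Polya}. Infinitely many contact points next to a contact interval were found by Robbins \cite{Robbins} in control problems with a state constraint of third order. The proof of Theorem~\ref{core}(c) is an energy method in the spirit of Bernis \cite{Bernis}, combined with De Giorgi's iteration.

Section~\ref{sec:quartic} deals with the quartic case and Section~\ref{sec:general} with general $s$. The radial kernel is computed in the appendix.

\section{The quartic case $s=d-6$}\label{sec:quartic}

For $\sigma=3$, formula \eqref{phi} gives
\begin{equation}\label{linear}
\phi(t)=1+(P-1)(1-t)\ \text{ on }[0,1],\qquad P=\frac{d+2}6,\qquad I=\frac{P+1}2=\frac{d+8}{12}.
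\end{equation}
The threshold is therefore
$$\boxed{\alpha_*=\frac{24}{d+8}}$$
and it is smaller than $1$ exactly when $d\geq17$.

\begin{theorem}\label{quartic}
Let $s=d-6$ and $0<\alpha<\alpha_*$. Assume that
\begin{enumerate}
\item[(a)] $d\geq17$ and $\alpha$ is close enough to $\alpha_*$, or
\item[(b)] $d\geq52$.
\end{enumerate}
Then there are radii $R_j>0$ with $\sup_jR_{j+1}/R_j<1$ such that
$$\supp\mu_*=\{0\}\cup\bigcup_{j\geq1}\{|x|=R_j\}.$$
\end{theorem}

This support has finite $(d-1)$-dimensional measure, so the theorem already answers the question of \cite{CMSVW}.

\subsection*{Proof of Theorem~\ref{quartic}}
We go through the support from the outside inwards. If the outer spheres exert only a small part of the force on a given sphere, then a long gap lies below it. The length of this gap makes the force of the outer spheres small again at the next one.

The argument works for all $\sigma\geq2$. In this range $\phi$ is non-increasing. Moreover $x\mapsto\phi(e^x)$ is a multiple of the convolution of the log-concave functions $(1-e^x)_+^{\sigma-2}$ and $e^{-(a+1)x}(1-e^{-x})_+^{\sigma-1}$, hence it is log-concave \cite{Prekopa}. For $0<\tau<1$ it follows that
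\begin{equation}\label{ratio}
1\leq\frac{\phi(\tau y)}{\phi(y)}\leq\phi(\tau)\quad\text{if }y\leq1,\qquad\qquad\frac{\phi(\tau y)}{\phi(y)}\geq\phi(\tau)\quad\text{if }y\geq1.
\end{equation}

\begin{lemma}\label{cascade}
Let $\sigma\geq2$ and $b<1/I$.
\begin{enumerate}
\item[(a)] We have $\inf S=0$.
\item[(b)] Let $0<q<1$ be such that $\eta:=Pq^{1-b}<1$. Let $g>0$ be a continuous function on $(0,1]$ such that $g(e^x)$ is log-concave, $g(1)=1$, $g\leq(1-\eta)\phi+\eta$ and
\begin{equation}\label{criterion}
\int_q^1\big(g(t)-t^{b-1}\big)\,\rd t>0.
\end{equation}
Then $S$ is an infinite sequence $(t_j)_{j\geq1}$ with $t_{j+1}<qt_j$.
\item[(c)] If $I>2$, such $q$ and $g$ exist for all $b$ close enough to $1/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Part (a).} Suppose that $t_0:=\inf S>0$. By \eqref{ratio} with $y=t_0/u$, we have $F(\tau t_0)\leq\phi(\tau)F(t_0)=\phi(\tau)t_0^{b-1}$ for $\tau<1$. Hence
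$$W(0^+)=\int_0^{t_0}\big(F(t)-t^{b-1}\big)\,\rd t\leq t_0^b\Big(I-\frac1b\Big)<0,$$
which contradicts \eqref{EL}.

\smallskip
\noindent\textit{Part (b).} The function $\log(t^{1-b}g(t))$ is concave in $\log t$. It vanishes at $t=1$ and is positive somewhere, by \eqref{criterion}. The set where $g(t)>t^{b-1}$ is therefore an interval $(\tau_0,1)$. Consequently
$$D(\tau):=\int_\tau^1\big(g(t)-t^{b-1}\big)\,\rd t$$
is positive on $(\tau_0,1)$ and non-decreasing on $(0,\tau_0]$. Since $D(q)>0$, we get $D>0$ on $[q,1)$.

For a point $t_j\in S$, the share of the force that comes from outside is
$$\eta_j:=t_j^{1-b}\int_{(t_j,\infty)}u^{-a-1}\phi(t_j/u)\,\rd\nu(u).$$
We begin with $t_1=\max S$, for which $\eta_1=0$. Assume that $\eta_j\leq\eta$. Splitting $F$ at $u=t_j$ and using \eqref{ratio}, we find for $\tau<1$
$$F(\tau t_j)\geq t_j^{b-1}\big((1-\eta_j)\phi(\tau)+\eta_j\big)\geq t_j^{b-1}g(\tau).$$
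Thus $W(\tau t_j)\geq t_j^bD(\tau)>0$ for $q\leq\tau<1$. By part (a), $S$ has a largest point $t_{j+1}$ below $t_j$, and $t_{j+1}<qt_j$. Finally, $1\leq\phi\leq P$ on $[0,1]$ gives
$$\eta_{j+1}=t_{j+1}^{1-b}\int_{[t_j,\infty)}u^{-a-1}\phi(t_{j+1}/u)\,\rd\nu(u)\leq P\,t_{j+1}^{1-b}F(t_j)\leq Pq^{1-b}=\eta,$$
where we used $b<1/I\leq1$. This closes the induction.

\smallskip
\noindent\textit{Part (c).} We take $g=\phi^{1-\eta}$. It is at most $(1-\eta)\phi+\eta$ by the inequality of the means, and at least $P^{-\eta}\phi$. At $b=1/I$ the left side of \eqref{criterion} is therefore at least
$$P^{-\eta}(I-Pq)-I(1-q^b)=Iq^b-O(q^{1-b}).$$
Since $b<1/2$, this is positive for some small $q$ with $\eta<1$. Both strict inequalities persist for nearby $b$.
\end{proof}

Part (a) of the theorem follows, since $I>2$ for $d\geq17$.

For part (b) we have $I\geq5$. We take $q=1/(4P)=1/(8I-4)\leq1/36$, so that $\eta=q^{-b}/4$. For $0\leq b\leq1/I$ we have
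$$q^{-b}\leq(8I-4)^{1/I}\leq36^{1/5}<2.05,$$
and thus $\eta<1$. By \eqref{linear}, the function $g=(1-\eta)\phi+\eta$ is concave in $\log t$, so it is admissible. The left side of \eqref{criterion} equals
$$f(b)=\Big(1-\frac{q^{-b}}4\Big)(I-1)(1-q)^2+1-q-\int_q^1t^{b-1}\,\rd t.$$
This is concave in $b$, and it suffices to check the endpoints. We have
\begin{align*}
f(0)&\geq0.7\,(I-1)+0.97-\log(8I-4)>0,\\
f(1/I)&\geq0.46\,(I-1)+0.97-\min\big\{0.513\,I,\ \log(8I-4)\big\}>0,
\end{align*}
where the first entry of the minimum is used for $I\leq9$ and the second for $I\geq9$. Lemma~\ref{cascade}(b) now gives the result.\qed

\section{Results for other values of $s$}\label{sec:general}

The first theorem of this section lists the possible supports.

\begin{theorem}\label{shape}
Let $d\geq2$, $-2<s<d-2$ and $\max(0,-s)<\alpha<\alpha_*$.
\begin{enumerate}
\item[(a)] If $s\geq d-4$ and $\alpha\leq2$, then $\supp\mu_*$ is a ball of positive radius.
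\item[(b)] If $s>d-4$ and $\alpha>2$, then $\supp\mu_*=\{R_-\leq|x|\leq R_+\}$ with $0<R_-<R_+$.
\item[(c)] If $s<d-4$, there is an infinite sequence $R_1>R_2>\cdots$ with limit $R_\infty\geq0$ such that
$$\supp\mu_*=\{|x|\leq R_\infty\}\cup\bigcup_{j\geq1}\{|x|=R_j\}.$$
\end{enumerate}
\end{theorem}

These cases are exhaustive, because $\alpha_*=2$ at $s=d-4$. In case (c) each sphere is isolated in the support and hence carries positive mass. Dimension reduction occurs there exactly when $R_\infty=0$.

\begin{theorem}\label{core}
Let $-2<s<d-4$ and $\max(0,-s)<\alpha<\alpha_*$.
\begin{enumerate}
\item[(a)] If $\alpha_*<1$ and $\alpha$ is close enough to $\alpha_*$, then $R_\infty=0$.
\item[(b)] If $I\geq2+6\log P$, then $R_\infty=0$ for every $\alpha$. This condition holds when $d-s>4$ is fixed and $d$ is large.
\item[(c)] Fix $d\geq3$ and $\max(0,4-d)<\alpha<2$. If $s<d-4$ is close enough to $d-4$, then $\alpha$ lies in the above range and $R_\infty>0$.
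\end{enumerate}
\end{theorem}

We write $w=W'$ and $\vartheta=t\,\rd/\rd t$. Since $(\vartheta-\lambda)f=t^{\lambda+1}(t^{-\lambda}f)'$, Rolle's theorem applies to each operator $\vartheta-\lambda$ with $\lambda\in\R$. Both theorems rely on the next two lemmas.

\begin{lemma}\label{sign}
Let $b<1$, $n:=\lceil\sigma\rceil\geq2$ and
$$\Lambda:=\prod_{j=0}^{n-2}(\vartheta-j)\prod_{j=0}^{n-1}(\vartheta+a+1+j).$$
Then, on every gap,
$$(-1)^{n-1}\Lambda w\geq(1-b)_{n-1}(a+b)_n\,t^{b-1}>0.$$
\end{lemma}

\begin{proof}
We apply $(-1)^{n-1}\Lambda$ to \eqref{series}. The term $t^{b-1}$ produces the stated lower bound.

In the first sum, the terms with $k\leq n-2$ are annihilated. For $k\geq n-1$ we have $(-1)^{n}(2-\sigma)_k\geq0$, and $\Lambda$ multiplies $t^k$ by a positive number.

In the second sum, the terms with $k\leq n-1$ are annihilated. For $k\geq n$ we have $(-1)^{n-1}(1-\sigma)_k\geq0$, and $\Lambda$ multiplies $t^{-a-1-k}$ by a product of $2n-1$ negative numbers.

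Both sums therefore give non-negative contributions.
\end{proof}

\begin{lemma}\label{Rolle}
Let $f$ be smooth on $(t_1,t_2)$, with $t_1>0$, and assume that $(\vartheta-\lambda_1)(\vartheta-\lambda_2)f>0$. If $f$ has two zeros in $(t_1,t_2)$, then $f(t_1^+)$ exists in $(0,+\infty]$.
\end{lemma}

\begin{proof}
Let $z<z'$ be the zeros. The function $t^{-\lambda_1}(\vartheta-\lambda_2)f$ is strictly increasing and vanishes in $(z,z')$, so it is negative on $(t_1,z]$. Hence $t^{-\lambda_2}f$ decreases strictly to $0$ on $(t_1,z]$.
\end{proof}

\subsection{The case $s\geq d-4$}\label{sec:connected}
We prove Theorem~\ref{shape}(a) and (b). Here $1<\sigma\leq2$, and $b<1$ if $\sigma=2$.

We first claim that there is a product $L$ of three factors $\vartheta-\lambda$ such that $Lw<0$ on all interior gaps. For $b<1$ this is Lemma~\ref{sign}. For $b\geq1$, in which case $\sigma<2$, we take
$$L=(\vartheta+a+1)(\vartheta-m)(\vartheta-m-1),\qquad m=\lfloor b-1\rfloor.$$
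Then $Lt^{b-1}\leq0$. In the first sum in \eqref{series} we have $(2-\sigma)_kB_k>0$ and $Lt^k\geq0$, with strict inequality for $k\geq m+2$. In the second sum the term $k=0$ is annihilated, while $(1-\sigma)_k<0$ and $Lt^{-a-1-k}<0$ for $k\geq1$. This proves the claim.

Suppose that $(t_1,t_2)$ is an interior gap. Then $w$ vanishes at both endpoints, and also in between since $W(t_1)=W(t_2)$. If $\vartheta-\lambda$ is a factor of $L$, the function $f=-(\vartheta-\lambda)w$ has two zeros in the gap. By Lemma~\ref{Rolle} it is positive just to the right of $t_1$. As $w(t_1)=W(t_1)=0$, both $w$ and $W$ are negative there, which contradicts \eqref{EL}. Thus $S$ is connected.

If $\sigma=2$, then $\inf S=0$ by Lemma~\ref{cascade}(a). If $\sigma<2$, then $\phi$ is strictly increasing on $[0,1]$, and there are two cases.

Let $b\leq1$ and suppose that $t_0=\inf S>0$. Then $w$ is strictly decreasing on $(0,t_0]$ with $w(t_0)=0$. This gives $W<0$ on $(0,t_0)$, which is impossible. So the support is a ball.

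Let $b>1$. Then $F(t)\geq P\int_{(t,\infty)}u^{-a-1}\,\rd\nu(u)$ stays away from zero as $t\to0$, whereas $F(t)=t^{b-1}$ on $S$. Hence $\inf S>0$. The set $S$ is not a point because $\alpha<\alpha_*$, so the support is a shell.\qed

\begin{remark}[The range $s\geq d-2$]\label{rmk:Coulomb}
For completeness we recall why the support is a ball when $d-2\leq s<d$. By \eqref{hprime}, the potential of a sphere is then non-decreasing in $|x|$ inside the sphere and decreasing outside. It is continuous with values in $(-\infty,+\infty]$, and $\mu_*$ has no atom. Hence, on a bounded component of $\R^d\setminus\supp\mu_*$, the function $K_s*\mu_*+V$ has boundary values at most $C_*$. It is strictly subharmonic there, so it is smaller than $C_*$, which \eqref{Frostman} forbids.
\end{remark}

\subsection{The case $s<d-4$}
We prove Theorem~\ref{shape}(c). Now $n\geq3$ and $b<1/I<1$. By Lemma~\ref{cascade}(a), $\inf S=0$, so every bounded gap is interior.

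\smallskip
\noindent\textit{Step 1: Regularity.} For $p,r>-1$ let
$$\phi_{p,r}(t)=\int_0^1(1-tv)_+^p\,v^a(1-v)^r\,\rd v.$$
This is the multiplicative convolution of $(1-t)_+^p$ and $t^{-a-1}(1-1/t)_+^r$. Differentiating one factor or the other, we obtain in the sense of distributions
\begin{align*}
(\vartheta-p)\phi_{p,r}&=-p\,\phi_{p-1,r}&&\text{if }p>0,\\
(\vartheta+a+1+r)\phi_{p,r}&=r\,\phi_{p,r-1}&&\text{if }r>0.
\end{align*}
Starting from $(p,r)=(\sigma-2,\sigma-1)$, we use the first identity $n-2$ times and the second $n-1$ times. We arrive at $\psi:=\phi_{\sigma-n,\sigma-n}$, where $-1<\sigma-n\leq0$.

The function $\psi$ is locally integrable, non-decreasing on $[0,1]$, and satisfies $\psi(t)=t^{-a-1}\psi(1/t)$. It is therefore decreasing on $[1,\infty)$, and it is continuous with values in $(0,+\infty]$. Integrating against $\nu$, we find a monic polynomial $\Pi$ of degree $2n-3$ and constants $c_1\in\R$, $c_2>0$ such that
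\begin{equation}\label{H}
(-1)^{n-1}\Pi(\vartheta)w=H,\qquad H(t):=c_1t^{b-1}+c_2\int u^{-a-1}\psi(t/u)\,\rd\nu(u).
\end{equation}
Since $H\in L^1_{\rm loc}(0,\infty)$, we conclude that $W\in C^{2n-3}$ and $W^{(2n-2)}\in L^1_{\rm loc}$.

In the same way $\phi\in C^{2n-4}$. Its expansions at $0$ and $\infty$ give $|\vartheta^j\phi|\leq C\phi$, and hence $|\vartheta^jF|\leq CF$, for $j\leq2n-4$. Therefore
\begin{equation}\label{bounds}
|W^{(j)}(t)|\leq Ct^{b-j}\qquad\text{for }t\in S\text{ and }1\leq j\leq2n-3.
\end{equation}
Let $S'$ be the set of non-isolated points of $S$. The zeros of $w$ accumulate at such points, so $W^{(j)}=0$ on $S'$ for all $j\leq2n-3$.

\smallskip
\noindent\textit{Step 2: A quantity which increases across gaps.} Let
$$Y:=t^{a+2n-1}W^{(n)},\qquad\Phi:=\sum_{j=2}^{n-1}(-1)^{n-1-j}\,W^{(j)}\,Y^{(n-1-j)}.$$
By Step 1, $\Phi$ is continuous and vanishes on $S'$. By \eqref{bounds}, $|\Phi(t)|\leq Ct^{a+2b}$ on $S$, so $\Phi(t)\to0$ as $t\to0$ in $S$. We claim that
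\begin{equation}\label{flux}
\Phi(t_1)<\Phi(t_2)\qquad\text{for every interior gap }(t_1,t_2).
\end{equation}

On a gap we have $Y^{(n)}=t^a\Lambda w$, as one checks on powers of $t$. Let $\widetilde\Phi$ be defined like $\Phi$, but with the sum starting at $j=0$. Its derivative telescopes:
$$\widetilde\Phi'=t^{a+2n-1}\big(W^{(n)}\big)^2+(-1)^{n-1}t^a\,W\,\Lambda w.$$
By Lemma~\ref{sign} this is non-negative. It does not vanish identically, since $\Lambda w\neq0$ excludes $W\equiv0$.

It remains to see that the terms $j=0,1$ disappear at the endpoints. Let $\delta$ be the distance to an endpoint, so that $W=O(\delta^2)$ and $W'=O(\delta)$. The function $(-1)^{n-1}Y^{(n-2)}$ is convex on the gap by Lemma~\ref{sign}, and integrable by Step 1. Being monotone near the endpoint, it is $o(\delta^{-1})$. Its derivative lies between difference quotients with step $\delta/2$. Hence
\begin{equation}\label{ends}
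Y^{(n-2)}=o(\delta^{-1}),\qquad Y^{(n-1)}=o(\delta^{-2}),
\end{equation}
and \eqref{flux} follows.

\smallskip
\noindent\textit{Step 3: The non-isolated points fill a ball.} Let $t_\infty=\max S'$, with $t_\infty=0$ if $S'$ is empty. Suppose that there is a gap $(t_1,t_2)$ with $t_2\leq t_\infty$.

If $t_1\notin S'$, then $t_1$ is the right endpoint of another interior gap. Continuing to the left, we either reach $S'$ after finitely many gaps or converge to a point of $S'\cup\{0\}$. In both cases Step 2 gives $\Phi(t_1)\geq0$. Moving to the right from $t_2$, we cannot pass $t_\infty$, and we find in the same way that $\Phi(t_2)\leq0$. This contradicts \eqref{flux}. Hence $(0,t_\infty]\subset S$.

\smallskip
\noindent\textit{Step 4: There are infinitely many spheres.} The points of $S$ above $t_\infty$ can accumulate only at $t_\infty$, and we have to show that they do. For $t_\infty=0$ this is Lemma~\ref{cascade}(a). Suppose then that $t_\infty>0$ is the left endpoint of a gap $(t_\infty,t_2)$, with $t_2\leq\infty$.

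By Step 3, the function $H$ in \eqref{H} vanishes almost everywhere on $(0,t_\infty)$. Fatou's lemma gives $H(t_\infty)\leq0$. For $t>t_\infty$, the contribution of $\{u\leq t_\infty\}$ to $H(t)$ is at most its value at $t_\infty$, because $\psi$ decreases on $[1,\infty)$. The contribution of $\{u\geq t_2\}$ is continuous at $t_\infty$. Thus $\limsup_{t\downarrow t_\infty}H(t)\leq0$. The derivatives of $w$ of order at most $2n-4$ vanish at $t_\infty$, so
\begin{equation}\label{limsup}
\limsup_{t\downarrow t_\infty}\,(-1)^{n-1}Q(\vartheta)w(t)\leq0
\end{equation}
for every monic polynomial $Q$ of degree $2n-3$.

If $t_2<\infty$, then $w$ has two zeros in $(t_\infty,t_2]$. We apply $2n-3$ of the factors of $\Lambda$, one after the other. Before each application the function also vanishes at $t_\infty$, so Rolle's theorem provides two zeros in the gap after it. Let $Q(\vartheta)$ be the product of these factors. By Lemmas~\ref{sign} and~\ref{Rolle}, $(-1)^{n-1}Q(\vartheta)w$ has a limit in $(0,+\infty]$ at $t_\infty$. This contradicts \eqref{limsup}.

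If $t_2=\infty$, all the $B_k$ vanish. The sign count of Lemma~\ref{sign} then gives
$$\prod_{j=0}^{n-1}(\vartheta+a+1+j)\,w\geq(a+b)_n\,t^{b-1}\qquad\text{on }(t_\infty,\infty).$$
For $n=3$ this contradicts \eqref{limsup}. For $n\geq4$ we have $n\leq2n-4$, so the left side tends to $0$ at $t_\infty$, which is again impossible. Theorem~\ref{shape} is proved, with $R_\infty^2=t_\infty$.\qed

\subsection{Absence and presence of the ball}
We now prove Theorem~\ref{core}. Part (a) is contained in Lemma~\ref{cascade}, since $\alpha_*<1$ means $I>2$.

\smallskip
\noindent\textit{Part (b).} We have $b<1/I\leq1/2$. With $q=P^{-4}$ we get $\eta<1/P<1$, and $g=\phi^{1-\eta}$ satisfies $g\geq P^{-1/P}\phi\geq\frac23\phi$. Therefore
$$\int_q^1g(t)\,\rd t\geq\tfrac23(I-1)>4\log P\geq\int_q^1t^{b-1}\,\rd t,$$
and Lemma~\ref{cascade}(b) applies. For the last claim, \eqref{phi} gives $\phi(t)\geq P(1-t)^{\sigma-2}$ on $[0,1]$, so $I\geq P/(\sigma-1)$. For fixed $\sigma>2$, the number $P=\Be(a+1,\sigma)/\Be(a+1,2\sigma-2)$ grows like $a^{\sigma-2}$ as $d\to\infty$.

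\smallskip
\noindent\textit{Part (c).} As $s\uparrow d-4$ we have $I\to1$, so eventually $\max(0,-s)<\alpha<\alpha_*$ and $n=3$. Suppose that $R_\infty=0$ along a sequence $s_k\uparrow d-4$. We will show that the functions $W_k$ become small on a fixed interval, and that this forces them to vanish on a smaller one.

The system \eqref{EL} is preserved when $W$ is replaced by $\lambda^{-b}W(\lambda\,\cdot)$ and $\nu$ by $\lambda^{-a-b}$ times its image under $u\mapsto u/\lambda$. We may thus assume that $\max S_k=1$. Let $\chi$ be the function in \eqref{chi}, which is at least $1$ on $[0,1]$. The relation $F(t)=t^{b-1}$ gives $\nu_k((0,t])\leq t^{a_k+b}$ for $t\in S_k$, and hence for all $t>0$.

A subsequence of $\nu_k$ therefore converges weakly to a measure $\nu$ on $[0,1]$ with no atom at $0$. Since $\chi_k\to\chi$ locally uniformly on $[0,\infty)$ and $W_k(1)=0$, the $W_k$ converge in $C^1_{\rm loc}(0,\infty)$. The limit solves \eqref{EL} with $\sigma=2$, and $\nu\neq0$ because $F(1)=1$. By the argument of Section~\ref{sec:connected}, the support of $\nu$ is an interval $(0,t_0]$. Hence $W_k\to0$ uniformly on $J=(t_0/2,t_0)$.

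Moreover $W_k''$ is bounded on $J$, uniformly in $k$. Indeed, $\phi_k$ decreases and $t^{a_k+1}\phi_k$ increases, so that $|\vartheta F_k|\leq(a_k+1)F_k$.

We now drop the index $k$, and all constants will be independent of it. Let $0\leq\zeta\in C_c^\infty(J)$. Only finitely many gaps meet $J$, and we integrate $Y(\zeta W)'''$ by parts three times on each of them. The boundary terms containing $Y'$ or $Y''$ vanish by \eqref{ends}. The terms $Y(\zeta W)''$ cancel because $W\in C^3$. Lemma~\ref{sign} then yields
$$\int t^{a+5}\,W'''\,(\zeta W)'''\,\rd t=-\int t^a\,\zeta W\,\Lambda w\,\rd t\leq-c\int\zeta W\,\rd t$$
with $c>0$. We expand $(\zeta W)'''$ and integrate by parts once more in the terms which contain a derivative of $\zeta$. This gives
\begin{equation}\label{Caccioppoli}
\int\zeta\big((W''')^2+W\big)\,\rd t\leq C\|\zeta\|_{C^4}\|W\|^2_{H^2(\supp\zeta)}.
\end{equation}

Choose concentric intervals $J_i$ of length $(1+2^{-i})t_0/8$, with the same center as $J$, and let $e_i=\|W\|_{H^2(J_i)}^2$. On each of them we have the Gagliardo--Nirenberg inequality
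$$\|W\|_{H^2}\leq C\|W\|_{H^3}^{5/7}\|W\|_{L^1}^{2/7}.$$
By \eqref{Caccioppoli}, $W$ is bounded in $H^3(J_0)$, so $e_0\to0$ as $k\to\infty$. Next, \eqref{Caccioppoli} with a cutoff between $J_{i+1}$ and $J_i$ gives
$$\|W\|_{H^3(J_{i+1})}^2+\|W\|_{L^1(J_{i+1})}\leq C\,16^ie_i,$$
and hence $e_{i+1}\leq C(16^ie_i)^{9/7}$. If $e_0$ is small enough, induction gives $e_i\leq16^{-5i}e_0$. For large $k$, the function $W$ thus vanishes on an interval of length $t_0/8$. This interval contains part of a gap, which contradicts Lemma~\ref{sign}.\qed

\section{Discussion}

The exponent $s=d-4$ separates two ways in which the sphere ceases to be the equilibrium measure. For $s>d-4$ it thickens into a shell, whose hole is closed exactly when $\alpha\leq2$. For $s<d-4$ infinitely many spheres appear at once, and a finite number other than one never occurs. At $s=d-4$ lies the mixed measure found in \cite{CSW23}.

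We have not determined the full set of parameters for which $R_\infty=0$. All our examples have $\alpha<1$. This restriction comes from comparing $q^b$ with $q^{1-b}$ in Lemma~\ref{cascade}(c), and it would be interesting to know whether $R_\infty>0$ whenever $1\leq\alpha<\alpha_*$. The asymptotics of the radii $R_j$ and of the masses of the spheres also remain to be found.

\section*{Appendix: Computation of the radial kernel}

Let $k(t,u)$ be the average of $K_s(x-y)$ over $|y|^2=u$, where $|x|^2=t$, and let $h=k(\cdot,1)$. By scaling, $\partial_tk(t,u)=u^{-a-1}h'(t/u)$. The classical formula for the potential of a sphere, see \cite[Sect.~3]{FM} and \cite[Sect.~2.1]{CMSVW}, gives
\begin{equation}\label{hprime}
-2h'(t)=\begin{cases}\frac{\sigma-1}{a+\sigma}\;{}_2F_1(a+1,2-\sigma;a+\sigma+1;t)&\text{if }t<1,\\[1mm] t^{-a-1}\,{}_2F_1(a+1,1-\sigma;a+\sigma;1/t)&\text{if }t>1,\end{cases}
\end{equation}
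and $h$ is $C^1$ across $t=1$ when $s<d-2$. A change of variables in \eqref{phi} shows that
\begin{equation}\label{chi}
\chi(z):=z^{-a-1}\phi(1/z)=\frac1{\Be(a+1,2\sigma-2)}\int_0^1(1-zv)_+^{\sigma-1}\,v^a(1-v)^{\sigma-2}\,\rd v.
\end{equation}
This function is positive, continuous and decreasing on $[0,\infty)$, with $\chi(1)=1$. Euler's integral for ${}_2F_1$, applied to \eqref{phi} for $t<1$ and to \eqref{chi} for $z<1$, turns \eqref{hprime} into
$$h'=-c_0\,\phi,\qquad c_0=\frac{\Be(a+1,2\sigma-2)}{2\,\Be(a+1,\sigma-1)}.$$

Let $\nu$ be $2c_0$ times the image of $\mu_*$. Then $W\in C^1(0,\infty)$ and
$$W'(t)=t^{b-1}-t^{-a-1}\int\chi(u/t)\,\rd\nu(u).$$
By continuity, \eqref{Frostman} gives $W\geq0$ on $(0,\infty)$ and $W=0$ on $S$. An atom at the origin has infinite energy if $s\geq0$. If $s<0$, it would give $W(0)=0$ and, since $a+b>0$, $W'<0$ near $0$, which is impossible. This proves \eqref{EL}. Expanding \eqref{hprime} in its two power series gives \eqref{series}.

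Finally, for $s\leq d-4$ the threshold in \cite[Thm.~1.2]{CMSVW} is $sc/(2-2c)$, where $h(0)=1/s$, $h(1)=c/s$ and $h'(1)=-c/4$, with the limiting value at $s=0$. This equals $2h'(1)/(h(1)-h(0))=2/I$, as stated in \eqref{threshold}.

\end{document}
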